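\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}

\title{The topological types of unimodular random manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A random pointed Riemannian manifold $(N,p)$ is called a \emph{unimodular random manifold} (URM) when its law satisfies the mass transport principle, see Definition~\ref{def}. Write $\E(N)$ for its space of ends, and $\E_\infty(N)$ for the closed set of ends all of whose neighborhoods have infinite volume. Biringer and Raimbault \cite{BR} proved that almost surely $\E_\infty(N)$ has at most two points or is a Cantor set. They also proved that finite volume ends, and genus in dimension two, are either absent or accumulate at every infinite volume end. These conditions are not sufficient for a topological type to occur. Here we give necessary and sufficient conditions, both for the ends and for the manifold itself, in every dimension and with no hypothesis on curvature.

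\vspace{2mm}

Call a manifold $M$ \emph{displaceable} if for every compact $K\subset M$ there is a diffeomorphism $f$ of $M$ with $f(K)\cap K=\emptyset$. A \emph{tower} is a sequence of compact connected $d$-manifolds with boundary $K_0,K_1,\dots$, together with embeddings
\[h_n^0,h_n^1:K_n\longrightarrow \inte K_{n+1},\qquad h_n^0(K_n)\cap h_n^1(K_n)=\emptyset .\]
Each $\omega\in\{0,1\}^{\mathbb N}$ determines a \emph{limit} $L_\omega$ of the tower, namely the direct limit of the $K_n$ under the maps $h_n^{\omega_n}$.

\begin{theo}\label{main}
Fix a dimension $d\geq2$.
\begin{enumerate}
\item Let $E$ be a compact, metrizable, totally disconnected space, and let $A\subset E$ be closed and nonempty. There is a URM with $(\E(N),\E_\infty(N))$ almost surely homeomorphic to $(E,A)$ if and only if $A$ has at most two points or is a Cantor set, and
\begin{itemize}
\item[$(*)$] for every open $U\subset E$ meeting $A$, each compact open subset of $E\setminus A$ is homeomorphic to a compact open subset of $U\setminus A$.
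\end{itemize}
\item Let $M$ be a connected $d$-manifold. There is an infinite volume URM that is almost surely diffeomorphic to $M$ if and only if $M$ is displaceable.
\item Let $\CC$ be any class of $d$-manifolds closed under diffeomorphism. There is an infinite volume URM that almost surely lies in $\CC$ if and only if $\CC$ contains all the limits of some tower.
\end{enumerate}
\end{theo}

Every manifold has a complete finite volume metric (Lemma~\ref{extend}), so only infinite volume is at issue. Parts (1) and (2) concern URMs whose type is not random, and part (3) removes this restriction. To see that the conditions of \cite{BR} are weaker, let $E$ be a disjoint union of two convergent sequences and let $A$ be one of the two limit points. This pair satisfies those conditions but not $(*)$.

Under a curvature bound, \cite{BR} shows that an orientable unimodular random surface of infinite volume has one of twelve topological types. Without the bound, the list is as follows.

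\begin{cor}\label{surfaces}
A surface is the almost sure topological type of an infinite volume unimodular random surface if and only if it is built in the following way. Start with the plane, the cylinder, or the sphere minus a Cantor set. Then take connected sums, along a locally finite family of disks, with copies of countably many surfaces, so that the copies of each one accumulate at every end of the initial surface.
\end{cor}

The twelve surfaces are those whose summands are chosen among the torus and the plane. In general there are uncountably many types: for instance, the planar surfaces with end space $\omega^\alpha+1$ occur for all countable ordinals $\alpha\geq1$. We also find the critical integrability exponent for the shorter list.

\begin{cor}\label{integrable}
Let $(N,p)$ be an orientable unimodular random surface with Gaussian curvature $\kappa$. If the negative part $\kappa^-(p)$ has finite expectation, then almost surely $N$ either has finite volume and finite type, or is one of the twelve surfaces. For each $0<s<1$, this is false under the hypothesis that $|\kappa(p)|^s$ has finite expectation.
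\end{cor}

\subsection{Definitions, earlier work and applications}
Throughout, $d\geq 2$. Unless stated otherwise, manifolds are smooth, connected and without boundary, and metrics are complete. Let $\M^d$ be the space of pointed Riemannian $d$-manifolds, up to pointed isometry. In its smooth topology, $(N_i,p_i)\to(N,p)$ if every compact domain $K\ni p$ of $N$ admits, for large $i$, embeddings $\phi_i:K\to N_i$ with $\phi_i(p)=p_i$ such that the pulled back metrics converge in $C^\infty$ to that of $N$. This space is Polish \cite{AB}. The space $\M^d_2$ of doubly pointed manifolds is defined similarly.

\begin{definition}\label{def}
The random manifold $(N,p)$ is \emph{unimodular} if its law $\nu$ satisfies the \emph{mass transport principle} (MTP): for every Borel $f:\M_2^d\to[0,\infty]$,
\[\int\!\!\int_N f(N,p,q)\,dq\,d\nu=\int\!\!\int_N f(N,q,p)\,dq\,d\nu .\]
\end{definition}

`Almost surely' and `with positive probability' mean on a Borel set of full or positive measure. For $B\subset\M^d$, put $B_N=\{q\in N:(N,q)\in B\}$. A Borel set $B$ is a \emph{core} if every $B_N$ is bounded, and a measure is \emph{coreless} if all cores are null. Infinite volume URMs are coreless, by the No-Core Principle of Ab\'ert--Biringer \cite{AB} or by Lemma~\ref{accumulate} below.

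The restrictions on ends go back to Hopf for regular covers, and to Ghys \cite{Ghys} for generic leaves of compact foliated spaces with harmonic measures. Levit--Silman \cite{LS} recently extended the theorem of \cite{BR} to stationary random metric measure spaces; see also Hartman--Kalma \cite{HK}, and see \cite{GLLN} for dynamical consequences. Levit and Silman observe that their list of surfaces with cusps is the same as the unimodular one. The next theorem shows that stationarity produces no new diffeomorphism types in any dimension.

\begin{theo}\label{coreless}
Let $\CC$ be a class of $d$-manifolds closed under diffeomorphism. If a random manifold with coreless law lies in $\CC$ with positive probability, then $\CC$ contains all the limits of a tower. Consequently, some infinite volume URM lies in $\CC$ almost surely.
\end{theo}

The stationary measures of \cite{LS} are coreless when the volume is almost surely infinite, by the `no bounded core' result proved there. The same holds for measures stationary under Brownian motion \cite{Lessa}. Indeed, for a core $B$ we then have $\nu(B)=\int e^{t\Delta}1_{B_N}(p)\,d\nu$ for all $t$. The integrand tends to zero by the spectral theorem, since a complete manifold of infinite volume has no nonzero $L^2$ harmonic function.

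One can also prescribe the manifold and its infinite volume ends together. If $A\subset\E(M)$ is closed, call a closed subset of $M$ \emph{$A$-bounded} if it accumulates at no end in $A$.

\begin{theo}\label{marked}
Let $A\subset\E(M)$ be closed and nonempty. If there is a URM with $(N,\E_\infty(N))$ almost surely diffeomorphic to $(M,A)$, then
\begin{itemize}
\item[$(**)$] every $A$-bounded set can be moved into any neighborhood of any end in $A$ by a diffeomorphism of $M$ that preserves $A$.
\end{itemize}
The converse holds if $|A|\leq2$ or if $d=2$.
\end{theo}

We do not have a criterion for this finer problem when $d\geq3$ and $A$ is a Cantor set. Nor do we classify URMs of bounded geometry in dimensions $d\geq 3$: the metrics we build usually have unbounded curvature, and Corollary~\ref{integrable} shows that this cannot be avoided in general.

Displaceability is often easy to test. The tangent bundle of $S^2$ is not displaceable, since its second homology is generated by a class of nonzero self-intersection. On the other hand, we have:

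\begin{cor}
Every contractible open $3$-manifold is the almost sure diffeomorphism type of an infinite volume URM.
\end{cor}

\begin{proof}
By McMillan \cite{McM} and the Poincar\'e conjecture, such a manifold is an increasing union of handlebodies. A handlebody can be isotoped into any neighborhood of its spine. The spine is a graph, so general position moves it, and hence a small neighborhood of it, off itself. Now apply Theorem~\ref{main}(2).
\end{proof}

This includes the Whitehead manifold, which by Myers \cite{Myers} is not a nontrivial covering space of any manifold. Also, by the correspondence in \cite{AB}, all our examples are generic leaves of (possibly noncompact) Riemannian foliated spaces with completely invariant probability measures.

Several of our tools are adapted from elsewhere. The recurrence in Lemma~\ref{accumulate} is essentially Ghys's fundamental proposition \cite{Ghys}, and is the `no geometric core' principle of \cite{LS}. Towers are a version of cutting and stacking, and related constructions of laminations appear in \cite{ABMP}. The proof of Theorem~\ref{coreless} follows the scheme of the Glimm--Effros dichotomy \cite{Effros}. Gluing independent random blocks is a standard source of invariant random subgroups \cite{7s}, and Lemma~\ref{backforth} is in the style of Knaster--Reichbach \cite{KR}. For surfaces, displaceability has been studied in connection with mapping class groups and isometry groups \cite{MR,APV}.

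\section{Ends, connected sums and the proof of Corollary \ref{surfaces}}

All our metrics come from the following lemma, which is where we use $d\geq2$. Submanifolds are closed subsets of codimension zero.

\begin{lem}\label{extend}
Let $K$ be a manifold with compact, possibly empty, boundary. Let $K'\subset\inte K$ be a submanifold with compact boundary, possibly empty or disconnected. Every complete metric on $K'$ extends to a complete metric on $K$ with $\vol(K\setminus K')\leq1$ and $d(K',\partial K)\geq1$.
\end{lem}

\begin{proof}
Extend the metric to any smooth metric $g_0$ on $K$. Choose a smooth $f:K\to[0,\infty)$ that vanishes near $K'$, is at least $1$ on $\partial K$, and is proper on $K\setminus\inte K'$. For a smooth $\lambda:K\to(0,1]$ equal to $1$ on $K'$, put
\[g=\lambda^2g_0+df^2 .\]
As $f$ is $1$-Lipschitz for $g$, this metric is complete and $d(K',\partial K)\geq1$. Its volume density with respect to $g_0$ is
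\[\lambda^{d-1}(\lambda^2+|df|_{g_0}^2)^{1/2}\leq\lambda\,(1+|df|_{g_0}^2)^{1/2},\]
so it suffices to let $\lambda$ decay fast enough away from $K'$.
\end{proof}

Let $W$ be $\R^d$, or $\R\times S^{d-1}$, or the domain of discontinuity in $S^d$ of a rank two Schottky group. So $\E(W)$ is one point, two points or a Cantor set. Let $\PP$ be a countable family of $d$-manifolds. Choose a locally finite family of disjoint balls in $W$, labeled by $\PP$, such that the balls with each label accumulate at every end of $W$. Taking the connected sum with the label at each ball gives a manifold that we call a \emph{$\PP$-sum over $W$}. Its end space consists of the closed set $\E(W)$, together with a compact open copy of $\E(P)$ for each ball labeled $P$.

\begin{lem}\label{sums}
For any $W$ and $\PP$, there is a URM that is almost surely a $\PP$-sum over $W$ with $\E_\infty(N)=\E(W)$.
\end{lem}

\begin{proof}
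We may assume $\PP\neq\emptyset$, by adding $S^d$ to it. In each case, $W$ regularly covers a closed Riemannian manifold $W_0$, say with deck group $\Gamma$. Choose a bounded Borel fundamental domain $F\subset W$ and a closed ball $D\subset\inte F$. For each $P\in\PP$, apply Lemma~\ref{extend} to $W_0\#P$. This gives a complete metric of volume at most $1$ on $P$ minus a ball, which fits smoothly in place of $D$.

Let $(\xi_\gamma)_{\gamma\in\Gamma}$ be independent labels with a common law of full support in $\PP$. Let $N_\xi$ be obtained by putting $\xi_\gamma$ in place of $\gamma D$ for each $\gamma$, and let $F_\gamma\subset N_\xi$ be the modified copy of $\gamma F$. Then $N_\xi$ is complete. Every neighborhood of an end of $W$ contains infinitely many translates of $F$. So almost surely $N_\xi$ is a $\PP$-sum with $\E_\infty(N_\xi)=\E(W)$.

Integrating the volume on $F_e$ against the law of $\xi$ gives a finite measure on $\M^d$. For this measure, the left side of the MTP is
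\[\sum_{\gamma}\mathbb E\int_{F_e}\int_{F_\gamma}f(N_\xi,p,q)\,dq\,dp=\sum_{\gamma}\mathbb E\int_{F_{\gamma^{-1}}}\int_{F_e}f(N_\xi,p,q)\,dq\,dp,\]
because the law of $\xi$ is $\Gamma$-invariant. The second sum is the right side of the MTP, so we only need to normalize.
\end{proof}

To identify the resulting end spaces, we use a back and forth argument.

\begin{lem}\label{backforth}
Let $E,E'$ be compact, metrizable, totally disconnected spaces containing a common nonempty closed set $A$. Suppose every compact open subset of $E\setminus A$ has a compact open copy in $U'\setminus A$, for every open $U'\subset E'$ meeting $A$, and likewise with $E,E'$ exchanged. Then the identity of $A$ extends to a homeomorphism $E\to E'$. If the points outside $A$ carry marks that the copies respect, then so does the homeomorphism.
\end{lem}

\begin{proof}
Fix metrics. Partition $E\setminus A$ into compact open sets $R_1,R_2,\dots$, possibly empty, whose diameters tend to zero. Their distances to $A$ then tend to zero as well. Partition $E'\setminus A$ into sets $R'_j$ in the same way.

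We choose disjoint compact open sets $Q_k\subset E\setminus A$, disjoint compact open sets $Q'_k\subset E'\setminus A$, and homeomorphisms $Q_k\to Q_k'$. For $k=2j-1$, let $Q_k$ be the part of $R_j$ not yet used, and let $a_k\in A$ be a closest point to it. The part of $E'$ already used is compact and misses $A$. So there is a copy $Q'_k$ of $Q_k$ that is disjoint from that part and lies within $1/k$ of $a_k$. For $k=2j$, do the same starting from $R'_j$. Empty steps are skipped.

Together with the identity of $A$, these maps give a bijection $E\to E'$ that is continuous off $A$. Both $Q_k$ and $Q'_k$ lie within $o(1)$ of $a_k$. So if $x_i\in Q_{k_i}$ and $x_i\to a\in A$, then $k_i\to\infty$ and $a_{k_i}\to a$, and the images of the $x_i$ tend to $a$. A continuous bijection of compact metric spaces is a homeomorphism.
\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{main}(1)]
Choose $W$ and identify $\E(W)$ with $A$. There are countably many compact open sets $Q\subset E\setminus A$. Embed each one in a round circle of $S^d$, and let $\PP$ consist of the manifolds $S^d\setminus Q$, whose end spaces are the sets $Q$. Let $X$ be any $\PP$-sum over $W$.

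Each $Q$ has copies in $\E(X)$ near every point of $A$. Conversely, a compact open subset of $\E(X)\setminus A$ is a finite disjoint union of copies of compact open subsets of $E\setminus A$. By $(*)$, these can be placed in $E$ one after another, disjointly, in any neighborhood of a point of $A$. So $(\E(X),A)\cong(E,A)$ by Lemma~\ref{backforth}, and Lemma~\ref{sums} provides the URM.
\end{proof}

Now let $d=2$. Mark an end \emph{nonplanar} or \emph{nonorientable} if all its neighborhoods are. We use the classification of surfaces \cite{Richards} in the following form. Suppose two surfaces are both planar or both of infinite genus, and that either both are orientable or both have a nonorientable end. Then every homeomorphism of their end spaces that respects the marks is induced by a diffeomorphism.

\begin{lem}\label{normalform}
Any two $\PP$-sums over a surface $W$ are diffeomorphic by a map fixing $\E(W)$. Moreover, let $S$ be a surface and let $A\subset\E(S)$ be one point, two points or a Cantor set. Suppose that
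\begin{itemize}
\item[$(\dagger)$] every connected $A$-bounded subsurface with one boundary circle has an $A$-bounded copy in each neighborhood of each end in $A$.
\end{itemize}
Then $(S,A)$ is diffeomorphic to $(X,\E(W))$ for some $\PP$-sum $X$ over some $W$.
\end{lem}

\begin{proof}
We start with the second statement. Choose $W$ with $\E(W)=A$. Let $\PP$ consist of the surfaces obtained by capping off the subsurfaces in $(\dagger)$. Up to homeomorphism this family is countable, as $S$ has countably many isotopy classes of simple closed curves. Let $X$ be a $\PP$-sum over $W$.

Every compact open subset of $\E(S)\setminus A$ is the set of ends of a subsurface as in $(\dagger)$. So, as in the previous proof, Lemma~\ref{backforth} gives a homeomorphism $\E(S)\to\E(X)$ that fixes $A$ and respects the marks off $A$.

If $S$ is planar, so is $X$. Otherwise $S$ contains a one-holed torus or a M\"obius band. Then every end in $A$ is nonplanar in $S$, by $(\dagger)$, and in $X$, by construction. Similarly, either both surfaces are orientable, or every end in $A$ is nonorientable in both. So the classification applies.

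The same argument applies to two $\PP$-sums. The hypothesis of Lemma~\ref{backforth} holds by construction, and the marks on $\E(W)$ depend only on whether $\PP$ has a nonplanar or nonorientable member.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Every listed surface is realized, by Lemmas \ref{sums} and~\ref{normalform}. Conversely, suppose an infinite volume URM is almost surely homeomorphic to $S$. Apply Proposition~\ref{pieces}(a) below to the countably many types of subsurfaces of $S$ with one boundary circle. It shows that $(N,\E_\infty(N))$ almost surely satisfies $(\dagger)$. By \cite[Theorem 1.1]{BR}, $\E_\infty(N)$ has at most two points or is a Cantor set, so Lemma~\ref{normalform} applies.
\end{proof}

The same lemmas give the converse in Theorem~\ref{marked} when $d=2$. Indeed, $(**)$ implies $(\dagger)$, and it also implies that $A$ is perfect if $|A|\geq3$. To see this, take a compact set with three complementary components that have ends in $A$. Move it into a neighborhood $U$ of a given $a\in A$ such that $M\setminus U$ is connected. Two of the three components then lie in $U$, so $a$ is not isolated in $A$.

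\section{Recurrence and the necessary conditions}

In this section, $\nu$ is a unimodular probability measure on $\M^d$. We think of $f(N,q,z)$ as the density of the mass sent from $q$ to $z$.

\begin{lem}\label{finite}
If the expected mass sent by the base point is finite, then almost surely every bounded subset of $N$ receives finite total mass.
\end{lem}

\begin{proof}
By the MTP, $I(N,z)=\int_Nf(N,q,z)\,dq$ has finite expectation. Fix integers $r,V$. Let each $z$ with $\vol B(z,r)\leq V$ send mass with density $I(N,z)$ to the points of $B(z,r)$. The expected mass sent is finite, so the mass received at $p$ is almost surely finite, for all $r,V$. When $V\geq\vol B(p,2r)$, this mass is $\int_{B(p,r)}I$.
\end{proof}

Recall that analytic sets, meaning Borel images of standard Borel spaces, are measurable for every Borel probability measure \cite{Kechris}.

\begin{lem}\label{accumulate}
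Let $B\subset\M^d$ be analytic. For $\nu$-a.e.\ $(N,p)\in B$, the set $B_N$ accumulates at every infinite volume end. In particular, if $N$ almost surely has infinite volume, then $\nu$ is coreless.
\end{lem}

\begin{proof}
By inner regularity we may assume $B$ is closed. When $B_N\neq\emptyset$, let each $q$ spread a unit mass uniformly over the nonempty bounded open set
\[D(q)=\{z: d(z,B_N)<1,\ d(q,z)<d(q,B_N)+1\}.\]
Suppose $p\in B_N$, and that $U$ is an infinite volume end neighborhood with $B_N\cap U$ bounded. Choose $R$ with $\partial U\cup(B_N\cap U)\subset B(p,R)$. Let $q\in U$ and $z\in D(q)$, and pick $b\in B_N$ with $d(z,b)<1$. If $b\notin U$, a minimizing geodesic from $q$ to $b$ meets $\partial U$ at some $y$, and
\[d(q,y)+d(y,b)<d(q,B_N)+2\leq d(q,y)+R+2 .\]
So whether or not $b\in U$, we have $z\in B(p,2R+3)$. This ball then receives mass at least $\vol U=\infty$, which almost never happens by Lemma~\ref{finite}.
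\end{proof}

A \emph{piece} of a noncompact Riemannian manifold $N$ is a connected submanifold $Y$ of finite volume whose boundary is compact and nonempty. We consider four properties of a piece, in which $K$, $M$, $A$ and the compact space $Q$ are fixed in advance:
\begin{enumerate}
\item[(a)] $Y$ is diffeomorphic to $K$;
\item[(b)] $Y=\phi(K)$ for some diffeomorphism $\phi:M\to N$, where $K\subset M$;
\item[(c)] as in (b), with $\phi(A)=\E_\infty(N)$ in addition;
\item[(d)] some compact open set of ends of $Y$ is homeomorphic to $Q$.
\end{enumerate}

\begin{prop}\label{pieces}
Fix one of these properties. Almost surely, if $N$ has a piece with the property, then every neighborhood of every infinite volume end contains such a piece.
\end{prop}

\begin{proof}
For integers $r,V$, let $B^{r,V}$ be the set of $(N,q)$ that have a piece $Y$ with the property, with $\partial Y\subset B(q,r)$ and $\vol Y\leq V$.

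\begin{claim}
The set $B^{r,V}$ is analytic.
\end{claim}

\begin{proof}
There are countably many diffeomorphism types of compact manifolds with boundary, and countably many isotopy classes of embeddings of one in the interior of another. Fix representatives. By isotopy extension, every exhaustion of a manifold by compact connected submanifolds is isomorphic to a sequence $\alpha=(C_0\to C_1\to\cdots)$ of representatives. Write $M_\alpha$ for the direct limit. For a suitable exhaustion, any given piece is the union of $C_0$ and a set $J$ of components of $M_\alpha\setminus C_0$.

Record a metric $g$ on $M_\alpha$ by its restrictions to the $C_n$. It is complete when $d_g(C_0,\partial C_n)\to\infty$, which is a Borel condition. So the tuples $(\alpha,J,g,q)$, with $g$ complete and $q\in M_\alpha$, form a standard Borel space, and the map to $\M^d$ is Borel.

Record a smooth map from a fixed manifold to $M_\alpha$ by its restrictions to the members of a compact exhaustion. Each restriction lies in a Polish space of smooth maps into some $C_n$. Record a homeomorphism from $Q$ to a compact open set of ends by the induced isomorphism of countable Boolean algebras. Here the clopen sets of ends are generated by the components of the sets $M_\alpha\setminus C_n$.

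The inclusions among these components, and their volumes, are Borel functions of $(\alpha,g)$. Being an embedding, having a given image, and carrying $A$ to the infinite volume ends are expressed by countably many conditions on the recorded data, each of them Borel. So $B^{r,V}$ is the image of a Borel set under a Borel map.
\end{proof}

If $N$ has a piece with the property, then $(N,p)\in B^{r,V}$ for some $r,V$. By Lemma~\ref{accumulate}, we may assume that $B^{r,V}_N$ accumulates at every infinite volume end. Let $U$ be a neighborhood of such an end with compact frontier, and let $O\supset\partial U$ be a metric ball of volume greater than $V$. Choose $q\in B^{r,V}_N\cap U$ with $d(q,O)>r$. The corresponding piece has $\partial Y\subset U\setminus O$. If $Y$ were not contained in $U$, it would meet $\partial U$. It would then contain the connected set $O$, contradicting $\vol Y\leq V$.
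\end{proof}

Given a nonempty closed set $A\subset\E(M)$, take an exhaustion of $M$ by compact connected submanifolds, and add to each one its complementary components that have no end in $A$. We call the resulting sequence $(C_n)$ an \emph{$A$-exhaustion}. Each $C_n$ is connected and $A$-bounded with compact boundary, and every $A$-bounded set lies in some $\inte C_n$. If $A=\E_\infty(M)$, then the $C_n$ are pieces.

\begin{proof}[Necessity in Theorem \ref{main}(1), (2) and Theorem \ref{marked}]
In (1), the condition on $A$ is \cite[Theorem 1.1]{BR}. Every compact open set of finite volume ends is contained in the set of ends of a piece. So $(*)$ follows from Proposition~\ref{pieces}(d), applied to the countably many compact open sets $Q\subset E\setminus A$.

In (2), apply Proposition~\ref{pieces}(b) to each member $K$ of an exhaustion of $M$ by compact connected submanifolds. For a typical $N$, we get diffeomorphisms $\phi,\psi:M\to N$ with $\phi(K)\cap\psi(K)=\emptyset$. Then $\phi^{-1}\psi$ displaces $K$.

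For $(**)$, argue in the same way, using (c) and an $A$-exhaustion, and choose $\psi(K)$ inside the image under $\phi$ of the given neighborhood.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integrable}]
Fix an integer $V$. Let $D(q)$ be the largest open ball about $q$ of volume at most $2V$. It is all of $N$ if $\vol N\leq 2V$, and otherwise has volume exactly $2V$. Let $q$ spread the mass $\kappa^-(q)$ uniformly over $D(q)$. By Lemma~\ref{finite}, almost surely every bounded set receives finite mass, for every $V$. If $\vol N<\infty$, it follows that $\int_N\kappa^-<\infty$.

Suppose $\vol N=\infty$, and let $Y$ be a piece with $\vol Y\leq V$. Choose $R,\rho$ with $\partial Y\subset B(p,R)$ and $\vol B(p,\rho)>2V$. For $q\in Y$, at least half of $D(q)$ lies outside $Y$. If $z\in D(q)\setminus Y$, a minimizing geodesic from $q$ to $z$ meets $\partial Y$ at some $y$, and $D(q)\supset B(y,d(y,z))$. As $D(q)$ cannot contain $B(p,\rho)$, we get $d(y,z)<\rho+R$. So $B(p,\rho+2R)$ receives mass at least $\frac12\int_Y\kappa^-$, and this integral is finite.

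Huber's theorem \cite{Huber} says that a complete surface with $\int\kappa^-<\infty$ has finite topological type. Apply it to $N$ in the finite volume case, and to the capped off pieces otherwise. In the second case, every finite volume end is isolated and planar. The list of twelve surfaces then follows from the theorem of \cite{BR} and the classification of surfaces, exactly as in \cite[\S2]{BR}.

For the last assertion, let $T$ be a two-holed torus whose boundary circles have lengths $1$ and $1/2$ and flat product collars. Join the rescaled copies $2^{-n}T$, $n\geq0$, in a chain by flat cylinders of height $1$, and cap off the first boundary circle. The result is complete with finite area, so it defines a URM. It has infinite genus, while $\int|\kappa|^s\leq C\sum_n2^{-n(2-2s)}<\infty$.
\end{proof}

\section{Towers and the end of the proof of Theorem \ref{main}}

We first turn a tower into a URM. In the next two statements, we allow the $K_n$ to be noncompact manifolds with compact boundary, provided that the embeddings $h_n^i$ are proper.

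\begin{prop}\label{towerURM}
Every tower carries complete finite volume metrics on the $K_n$ for which the $h^i_n$ are isometric, such that each $L_\omega$ is complete and has infinite volume. If $\Omega\subset\{0,1\}^{\mathbb N}$ has full measure for fair coin tossing, there is a URM that is almost surely isometric to $L_\omega$ for some $\omega\in\Omega$.
\end{prop}

\begin{proof}
Use Lemma~\ref{extend} to put a finite volume metric on $K_0$, and then inductively to extend the metric on $h_n^0(K_n)\sqcup h_n^1(K_n)$ to $K_{n+1}$. We get
\[2\vol K_n\leq\vol K_{n+1}\leq2\vol K_n+1,\qquad d(h_n^i(K_n),\partial K_{n+1})\geq1 .\]
So each $L_\omega$ has infinite volume. It is complete, since a path of finite length stays in some $K_n$.

Up to isometry, $L_\omega$ depends only on the tail of $\omega$. Let
\[X_n=K_n\times\{0,1\}^{\{n,n+1,\dots\}},\qquad m_n=2^{-n}\vol\times\,\mathbb P,\]
where $\mathbb P$ is the coin tossing measure. The map
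\[X_n\longrightarrow X_{n+1},\qquad (x,\omega_n,\omega_{n+1},\dots)\longmapsto(h_n^{\omega_n}(x),\omega_{n+1},\dots)\]
is injective and carries $m_n$ to the restriction of $m_{n+1}$ to its image. So the increasing union $X$ of the $X_n$ has a measure $m$, of total mass $\lim2^{-n}\vol K_n\leq\vol K_0+1$. The maps $(x,\omega)\mapsto(L_\omega,x)$ are continuous on each $X_n$ and compatible, so they define a map $X\to\M^d$.

For the push forward of $m$, monotone convergence shows that the left side of the MTP equals
\[\lim_{n\to\infty}2^{-n}\int\!\!\int_{K_n\times K_n}f(L_\omega,x,y)\,dx\,dy\,d\mathbb P(\omega).\]
This is unchanged when $x$ and $y$ are swapped in $f$, so the normalized push forward is unimodular. In each $X_n$, almost every point has as second coordinate a tail of an element of $\Omega$, which gives the last assertion.
\end{proof}

This proves the `if' direction of Theorem~\ref{main}(3). For a single manifold, the difficulty is to make all the limits diffeomorphic to it.

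\begin{lem}\label{single}
Let $A\subset\E(M)$ be closed and nonempty, and let $G$ be a group of diffeomorphisms of $M$ preserving $A$. Suppose every $A$-bounded set is moved off itself by some element of $G$. Then there is a tower of $A$-bounded submanifolds of $M$ and, for every $\omega$, a diffeomorphism $L_\omega\to M$ under which every $A$-bounded set lies in some $K_n$.
\end{lem}

\begin{proof}
Let $(C_n)$ be an $A$-exhaustion, and put $K_0=C_0$. Given $K_n$, choose $f_n\in G$ with $f_n(K_n)\cap K_n=\emptyset$. Let $h_n^0$ be the inclusion and let $h_n^1$ be the restriction of $f_n$. Write $f_n^0=\mathrm{id}$, $f_n^1=f_n$ and
\[\Phi^\omega_{n+1}=f_n^{\omega_n}\circ\cdots\circ f_0^{\omega_0},\qquad\Phi_0^\omega=\mathrm{id}.\]
For a given $n$ there are only finitely many maps $\Phi^\omega_{n+1}$. So we can take $K_{n+1}$ to be a member of the $A$-exhaustion whose interior contains $K_n$, $f_n(K_n)$ and all the sets $\Phi^\omega_{n+1}(C_n)$.

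We have $(\Phi^\omega_{n+1})^{-1}\circ h_n^{\omega_n}=(\Phi_n^\omega)^{-1}$ on $K_n$. The maps $(\Phi_n^\omega)^{-1}|_{K_n}$ therefore glue to an open embedding $L_\omega\to M$. The image of $K_{n+1}$ contains $C_n$, so this embedding is onto and has the required property.
\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{main}(2), and in Theorem \ref{marked} for $|A|\leq2$]
A displaceable manifold is noncompact. Lemma~\ref{single} with $A=\E(M)$, followed by Proposition~\ref{towerURM}, proves Theorem~\ref{main}(2).

Now assume $(**)$. Again Lemma~\ref{single} and Proposition~\ref{towerURM} apply. The $K_n$ have finite volume, so under the identification $L_\omega\cong M$ we have $\emptyset\neq\E_\infty(L_\omega)\subset A$. This settles the case $|A|=1$.

Suppose $A=\{a,b\}$. We can take $G$ to be the group of diffeomorphisms fixing both $a$ and $b$. Indeed, for any $A$-bounded $K$, condition $(**)$ gives $f,f'$ such that $K,f(K),f'(K)$ are disjoint, and one of $f$, $f'$, $f^{-1}f'$ fixes both ends. We can also assume that $C_0$ separates $a$ from $b$. Then each $M\setminus K_n$ has exactly two components, its \emph{$a$-side} and its \emph{$b$-side}, and the same is true for $f_n(K_n)$.

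If $f_n(K_n)$ lies on the $a$-side of $K_n$, then $K_n$ lies on the $b$-side of $f_n(K_n)$, and similarly with $a,b$ exchanged. So in $L_\omega$, the second copy $h_n^{1-\omega_n}(K_n)$ lies on the $a$-side of $K_n$ for one value of $\omega_n$, and on the $b$-side for the other. Almost surely, each side occurs infinitely often. Since $\vol K_n\to\infty$, both ends have infinite volume.
\end{proof}

It remains to prove Theorem~\ref{coreless}. By Lemma~\ref{accumulate}, this also gives the `only if' direction of Theorem~\ref{main}(3).

\begin{proof}[Proof of Theorem \ref{coreless}]
Let $\nu$ be the law. Choose a compact set $Z\subset\M^d$ of positive measure consisting of manifolds in $\CC$. We will build a tower each of whose limits, with a suitable metric and base point, belongs to $Z$.

Suppose $(N_i,p_i)\to(N,p)$ via embeddings $\phi_i$, which we may take to be defined on an exhaustion of $N$. If $z_i\in N_i$ stays at bounded distance from $p_i$, then along a subsequence $\phi_i^{-1}(z_i)$ converges to some $z\in N$. Moreover, $(N_i,z_i)\to(N,z)$ and $d(p_i,z_i)\to d(p,z)$. It follows that
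\[u(N,q)=\min\{1,d(q,Z_N)\}\]
is lower semicontinuous on $\M^d$. It is also $1$-Lipschitz on each $N$. The following claim lets us keep track of nearby points of $Z_N$ as we pass from one manifold to the next.

\begin{claim}\label{lusin}
There is a compact $Y_0\subset Z$ of positive measure such that whenever $(N_i,p_i)\to(N,p)$ in $Y_0$, we have $u(N_i,\phi_i(\cdot))\to u(N,\cdot)$ locally uniformly.
\end{claim}

\begin{proof}
For $k\in\mathbb N$, put
\[J_k(N,p)=\int_Nu(N,q)\max\{k-d(p,q),0\}\,dq .\]
These functions are lower semicontinuous by Fatou's lemma, hence Borel. By Lusin's theorem, they are all continuous on some compact $Y_0\subset Z$ of positive measure.

For a convergent sequence in $Y_0$, the functions $u(N_i,\phi_i(\cdot))$ are bounded and locally equicontinuous. Any subsequential limit $w$ satisfies $w\geq u(N,\cdot)$, by semicontinuity. Continuity of $J_k$ gives $\int_N(w-u)\max\{k-d(p,\cdot),0\}=0$ for all $k$, so $w=u(N,\cdot)$.
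\end{proof}

We now inductively choose compact sets $Y_0\supset Y_1\supset\cdots$ of positive measure and radii $\rho_n$, starting with $\rho_0=1$. Given $Y_n$ and $\rho_n$, pick $(N_n,p_n)$ in the support of $\nu|_{Y_n}$. Choose a compact connected submanifold $K_n\subset N_n$ whose interior contains the closed ball of radius $\rho_n$ about $p_n$, and write $g_n$ for its metric. For $n\geq1$, the previous step will now provide embeddings $h^0_{n-1},h^1_{n-1}:K_{n-1}\to\inte K_n$.

Call an embedding $\phi:K_n\to(N,g)$ \emph{good} if
\begin{enumerate}
\item[(i)] $e^{-2^{-n}}g_n\leq\phi^*g\leq e^{2^{-n}}g_n$;
\item[(ii)] $\|\psi^*(\phi^*g-g_n)\|_{C^n(K_m,g_m)}\leq2^{-n}$ for each $m\leq n$ and each of the finitely many composites $\psi:K_m\to K_n$ of the maps $h_j^i$;
\item[(iii)] $|u(N,\phi(y))-u(N_n,y)|\leq2^{-n-2}$ for all $y\in K_n$.
\end{enumerate}
By Claim~\ref{lusin}, there is a closed neighborhood $Z_n$ of $(N_n,p_n)$ in $Y_n$ such that every $(N,p)\in Z_n$ admits a good embedding with $\phi(p_n)=p$. We have $\nu(Z_n)>0$. By (i), there is a constant $D_n$ such that all these embeddings have image in $B(p,D_n)$.

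For each integer $R$, consider the compact set
\[Z_n(R)=\{(N,p)\in Z_n:\ 2D_n\leq d(p,q)\leq R\text{ for some }q\in(Z_n)_N\}.\]
The Borel set $Z_n\setminus\bigcup_RZ_n(R)$ meets each manifold in a set of diameter at most $2D_n$. So it is a core, and is null. We can therefore choose $R$ such that $Y_{n+1}=Z_n(R)$ has positive measure, and we put $\rho_{n+1}=R+D_n+1$.

Whichever $(N_{n+1},p_{n+1})\in Y_{n+1}$ is picked next, it admits good embeddings $h_n^0,h_n^1$ of $K_n$, based at $p_{n+1}$ and at a point $q$ as above. Their images are disjoint, lie in $K_{n+1}$, and are at distance at least $1$ from $\partial K_{n+1}$. This completes the induction and defines a tower.

Fix $\omega$, and regard the $K_n$ as subsets of $L_\omega$. By (i) and (ii), the metrics $g_n$ converge smoothly on compact sets to a metric $g_\omega$ with $g_\omega\geq e^{-2}g_n$ on $K_n$. Every path from $K_n$ to $\partial K_{n+1}$ has $g_\omega$-length at least $e^{-1}$, so $g_\omega$ is complete. Let $x\in L_\omega$ be the point $p_0\in K_0$. The inclusions $K_m\subset K_n\subset N_n$ show that $(N_n,x)\to(L_\omega,g_\omega,x)$ in $\M^d$.

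Finally, $u(N_0,p_0)=0$, so (iii) gives $u(N_n,x)\leq1/2$ for all $n$. By lower semicontinuity, $u(L_\omega,x)\leq1/2$. Hence $(L_\omega,g_\omega,z)\in Z$ for some point $z$, and $L_\omega$ lies in $\CC$. The last sentence of the theorem follows from Proposition~\ref{towerURM}.
\end{proof}

\end{document}
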